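\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\xx}{\mathfrak x}
\newcommand{\cofM}{\operatorname{cof}(\mathcal M)}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\rs}{{\restriction}}
\newcommand{\U}{\mathbb U}
\newcommand{\C}{\mathbb C}
\title{An interpolation theorem for Suslin trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume $\dd=\aleph_1$. If a Borel parametrized diamond principle and an equality $\xx=\aleph_1$ for a tame cardinal invariant provably yield a Suslin tree, then they provably yield $\cofM=\aleph_1$ and $\diamondsuit(\bb)$, and these two statements yield the tree. Provability is in ZFC with large cardinals. In particular, $\diamondsuit(\bb)$ and the continuum hypothesis together give a Suslin tree, while even $\diamondsuit(\dd)$ alone does not.
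\end{abstract}

\maketitle

\section{Introduction}

How much prediction is needed to build a Suslin tree? Jensen showed that $\diamondsuit$ is enough and that CH is not \cite{DJ}. Cardinal invariants of the continuum provide a scale of weakenings of CH, and the parametrized diamonds of Moore, Hru\v s\'ak and D\v zamonja \cite{MHD} do the same for $\diamondsuit$. In this paper I identify, in the presence of $\dd=\aleph_1$, the weakest combination of the two that produces a Suslin tree.

\begin{definition}
Let $R$ be a Borel relation on $\omega^\omega$. Call $F\colon 2^{<\omega_1}\to\omega^\omega$ Borel if each restriction $F\rs 2^\delta$ is. The principle $\diamondsuit(R)$ says that for every Borel $F$ there is $g\colon\omega_1\to\omega^\omega$ such that for every $f\in 2^{\omega_1}$ the set $\{\delta: F(f\rs\delta)\mathrel R g(\delta)\}$ is stationary. The principles $\diamondsuit(\bb)$ and $\diamondsuit(\dd)$ come from the relations ``$x(n)\le y(n)$ for infinitely many $n$'' and ``$x(n)\le y(n)$ for almost all $n$''.
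\end{definition}

The positive direction is a short construction.

\begin{theorem}\label{tree}
If $\cofM=\aleph_1$ and $\diamondsuit(\bb)$ holds, then there is a Suslin tree.
\end{theorem}

The main result says that every other implication of this form factors through Theorem \ref{tree}. Here LC is a large cardinal assumption specified below.

\begin{theorem}\label{main}
Let $\xx$ be a tame cardinal invariant defined without parameters and let $R$ be a Borel relation with a recursive code. The following are equivalent.
\begin{enumerate}
\item ZFC+LC proves that $\dd=\xx=\aleph_1$ and $\diamondsuit(R)$ imply that there is a Suslin tree.
\item ZFC+LC proves that $\dd=\xx=\aleph_1$ and $\diamondsuit(R)$ imply $\cofM=\aleph_1$ and $\diamondsuit(\bb)$.
\end{enumerate}
\end{theorem}

The model for this statement is Zapletal's theorem \cite{Z1} that $\bb=\aleph_1$ is the weakest tame hypothesis implying weak club guessing. For Suslin trees, sufficient conditions were known: $\diamondsuit(\nonM)$ by \cite[Theorem 3.1]{MHD}, and $\clubsuit$ together with $\cofM=\aleph_1$ by Brendle \cite{B}. The proof of Theorem \ref{tree} seals antichains along a ladder, as in Brendle's argument and in the work of Brodsky and Rinot \cite{BR}.

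In the opposite direction, Mildenberger and Shelah \cite{MS2} showed that certain parametrized diamonds are compatible with CH and Suslin's hypothesis SH. The same is stated in \cite{Mi} for the diamond of the reaping relation. That diamond, as defined here, implies $\diamondsuit(\bb)$, so the statement conflicts with Theorem \ref{tree}. No result of \cite{MS2} or \cite{Mi} is used below.

Theorem \ref{main} rests on two forcing constructions, one for each way in which the hypothesis of Theorem \ref{tree} can fail.

\begin{theorem}[ZFC+LC]\label{forcing}
\leavevmode
\begin{enumerate}
\item If $\diamondsuit(\bb)$ fails, there is a proper forcing extension with no new reals which satisfies CH, the P-ideal dichotomy for $\omega_1$, SH, and every principle $\diamondsuit(R)$ that holds in the ground model.
\item If $\dd=\aleph_1<\cofM$, there is a proper forcing extension which satisfies SH and every principle $\diamondsuit(R)$ such that the ground model has an $R$-dominating set of size $\aleph_1$.
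\end{enumerate}
In both cases, every tame invariant equal to $\aleph_1$ remains so.
\end{theorem}

The second construction also gives the following, without large cardinals.

\begin{theorem}\label{zfc}
If ZFC is consistent, so is ZFC+SH+$\diamondsuit(\dd)$.
\end{theorem}

The difficulty in both constructions is that a guess $g(\delta)$ must be made from the isomorphism type of a countable model, before the $\delta$-th levels of the trees in that model are known. In the first, I use the P-ideal forcing of Abraham and Todor\v cevi\'c \cite{AT,T} and compute its generic filters from dominating reals; the idea of such a computation comes from \cite{MS2}. In the second, I use trees labeled by finite antichains. This is a relative of the creature forcing of \cite{MS1}, designed so that its branching can be prescribed and its master conditions do not depend on the $\delta$-th level. The guesses are found through transfinite games, following Zapletal \cite{Z2}.

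I leave open what the interpolating statement is when $\dd>\aleph_1$. The hypothesis $\dd=\aleph_1$ cannot simply be deleted from Theorem \ref{main}, since $\diamondsuit(\nonM)$ holds in the Cohen model \cite{MHD}.

The notation is as follows. Reals are elements of $\omega^\omega$, and ``almost all'' means all but finitely many. A set $A$ of reals is \emph{$\theta$-dominating} if $\forall x\,\exists y\in A\ \theta(x,y)$. A \emph{tame invariant} \cite{Z2} is the least size of a $\theta$-dominating set $A$ satisfying $\phi(A)$, where $\theta$ is projective and $\phi$ quantifies only over $\omega$ and over $A$. I read $\xx=\aleph_1$ as $\xx\le\aleph_1$. Applying $\diamondsuit(R)$ to a function that decodes a real from $f\rs\omega$ gives an $R$-dominating set of size at most $\aleph_1$. Borel and projective sets are reinterpreted in generic extensions by their definitions. In iterations, posets carry their separative preorderings.

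A \emph{submodel} is a countable elementary submodel of a large $H_\chi$ containing the objects under discussion. If $M$ is the transitive collapse of a submodel $N$, then $\pi\colon M\to N$ is the inverse of the collapsing map. A \emph{tower} is a continuous increasing sequence $\langle N_i:i\le\alpha\rangle$ of submodels with $\langle N_j:j\le i\rangle\in N_{i+1}$. A poset is \emph{${<}\omega_1$-proper} if for every tower, each condition in $N_0$ has an extension generic for all the $N_i$.

A \emph{small model} is a countable transitive model $M$ of ZFC without the power set axiom, with a fixed enumeration in type $\omega$. The word ``first'' refers to this enumeration, and $M[G]$ is enumerated through names. The constructions over small models below are countable recursions which take the first object with a given property, and so they are Borel in the codes of their data.

Finally, LC says that there is a proper class of measurable Woodin cardinals. Apart from the existence of an inaccessible cardinal, I use only the following consequences.

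\begin{fact}[ZFC+LC; {\cite{N}, \cite[Fact 0.7]{Z2}, \cite{L}}]\label{LC}
Every game of fixed countable length with real moves and projective payoff is determined, and the winner has a universally Baire winning strategy. Projective sets are universally Baire, and statements projective in a universally Baire set are absolute to all generic extensions. In particular, such a strategy extends to a winning strategy in every generic extension.
\end{fact}

\section{The tree}

The two hypotheses of Theorem \ref{tree} have separate tasks. The first reduces the information about an antichain below a given level to one countable ordinal, and the second guesses such ordinals.

\begin{lemma}\label{dense}
Assume $\cofM=\aleph_1$. In a countable tree without maximal nodes there is a family of at most $\aleph_1$ open dense sets such that every open dense set includes one of them.
\end{lemma}

\begin{proof}
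The space $X$ of nondecreasing $\omega$-sequences of nodes is homeomorphic to $\omega^\omega$. By Fremlin \cite{F}, its nowhere dense ideal has cofinality $\cofM$. So there are $\aleph_1$ open dense sets $Y\subset X$ such that every open dense subset of $X$ includes one of them. For each such $Y$, let $O_Y$ be the upward closure of the set of last entries of those finite sequences whose basic neighborhood lies in $Y$. This set is open dense in the tree.

If $O$ is open dense in the tree, take $Y$ from the family all of whose members meet $O$. A finite sequence can be continued by repeating its last entry, so $O_Y\subset O$.
\end{proof}

\begin{lemma}\label{guess}
Assume $\diamondsuit(\bb)$. There are sets $c_\delta\subset\delta\times\delta$, for limit $\delta<\omega_1$, such that
\begin{enumerate}
\item $c_\delta\cap(\beta\times\delta)$ is finite for every $\beta<\delta$;
\item every $h\subset\omega_1\times\omega_1$ with uncountable domain has infinite intersection with some $c_\delta$.
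\end{enumerate}
\end{lemma}

\begin{proof}
For each limit $\delta$ fix an increasing cofinal sequence $\langle\delta_n:n\in\omega\rangle$ and an enumeration $\langle(\beta_k,\xi_k):k\in\omega\rangle$ of $\delta\times\delta$. If $h\subset\delta\times\delta$ has domain cofinal in $\delta$, let $F(h)(n)$ be the least $k$ with $(\beta_k,\xi_k)\in h$ and $\beta_k\ge\delta_n$. Otherwise let $F(h)$ be zero. On a club of $\delta$, a pairing function identifies subsets of $\delta\times\delta$ with elements of $2^\delta$, so $\diamondsuit(\bb)$ gives a function $g$ for $F$. Put
\[
c_\delta=\{(\beta_k,\xi_k):\exists n\ (k\le g(\delta)(n)\text{ and }\beta_k\ge\delta_n)\}.
\]
Pairs with $\beta_k<\delta_m$ enter $c_\delta$ only through numbers $n<m$, which gives (1). If $h$ is as in (2), then $h\cap(\delta\times\delta)$ has cofinal domain for club many $\delta$. For one of these, $F(h\cap(\delta\times\delta))(n)\le g(\delta)(n)$ infinitely often, and then $h\cap c_\delta$ is infinite.
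\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Build a tree $T$ with countable levels, in which every node has two immediate successors and has extensions at all higher levels. Once $T\rs\beta$ is built for a limit $\beta$, let $O_{\beta,\xi}$, $\xi<\omega_1$, be the open dense subsets of $T\rs\beta$ given by Lemma \ref{dense}.

Suppose $\delta$ is a limit and $t\in T\rs\delta$. There is a cofinal branch of $T\rs\delta$ through $t$ that meets $O_{\beta,\xi}$ whenever $(\beta,\xi)\in c_\delta$ and $\beta$ is a limit ordinal above the height of $t$. Indeed, by Lemma \ref{guess}(1) these ordinals $\beta$ can be treated in increasing order in at most $\omega$ steps, and at each of them the branch has to enter only finitely many open dense subsets of $T\rs\beta$. Choose one such branch for every $t$, and form level $\delta$ by putting a node on top of each chosen branch.

Let $A\subset T$ be a maximal antichain. For club many $\beta$ it is maximal in $T\rs\beta$, and then there is $h(\beta)$ such that every node of $O_{\beta,h(\beta)}$ extends a member of $A$. Take $\delta$ with $h\cap c_\delta$ infinite. The domain of this intersection is cofinal in $\delta$, so every node of level $\delta$ extends a member of $A$. Thus $A$ is countable. Since $T$ splits everywhere, it is Suslin.
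\end{proof}

\section{The forcing for a P-ideal}

The \emph{P-ideal dichotomy for $\omega_1$} says that for every P-ideal $I$ of countable subsets of $\omega_1$ containing the finite sets, there is an uncountable set which either has all its countable subsets in $I$ or has finite intersection with every member of $I$. It implies SH \cite{AT}.

Under CH, such an ideal is generated modulo finite sets by a $\subset^*$-increasing sequence $\vec a=\langle a_\xi:\xi<\omega_1\rangle$ of countable sets. Fix such a sequence for which the second alternative fails, so that every uncountable subset of $\omega_1$ has infinite intersection with some $a_\xi$. For $K,v\subset\omega_1$ write $K[v]=\{\xi\in K:v\subset a_\xi\}$. The following forcing and its properness go back to \cite{AT,T}. I include the proofs because Lemma \ref{readI} depends on their form.

\begin{definition}
A condition in $Q(\vec a)$ is a pair $p=(u_p,\mathcal K_p)$, where $u_p\subset\omega_1$ is countable and $\mathcal K_p$ is a countable family of uncountable subsets of $\omega_1$ containing $\omega_1[u_p]$. Put $q\le p$ if $u_q$ end-extends $u_p$, $\mathcal K_p\subset\mathcal K_q$, and $K[u_q\setminus u_p]\in\mathcal K_q$ for all $K\in\mathcal K_p$.
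\end{definition}

If $K$ is uncountable, then $K[\{\gamma\}]$ is uncountable for all but countably many $\gamma$. Otherwise some $a_\xi$ would include an infinite set of exceptions, and this set would be disjoint from $a_\eta$ for all large $\eta\in K$, contrary to $a_\xi\subset^*a_\eta$. So any sufficiently large ordinal can be appended to $u_p$. Therefore $Q(\vec a)$ adds an unbounded subset of $\omega_1$ whose proper initial segments lie in the ideal.

\begin{lemma}\label{block}
Let $M$ be a small model, $\delta=\omega_1^M$, and let $Q(\vec a)$ be a poset of this form in $M$. Let $b$ be any set, not necessarily in $M$, with $a_\xi\subset^*b$ for all $\xi<\delta$. For every condition $p$ and dense set $D\in M$ there is $q\le p$ in $D$ with $u_q\setminus u_p\subset b$.
\end{lemma}

\begin{proof}
Suppose not. Each set $a_\xi\setminus b$ is finite and so belongs to $M$. Hence $M$ satisfies that for every $\xi<\omega_1$ there is a finite $F_\xi$ such that no $q\le p$ in $D$ has $u_q\setminus u_p\subset a_\xi\setminus F_\xi$.

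Work in $M$. Take an uncountable $K$ on which the sets $F_\xi$ form a $\Delta$-system. Add $K$ to $\mathcal K_p$, then append to $u_p$ an ordinal above the root of the system, and then extend to $q\in D$. The countable set $v=u_q\setminus u_p$ misses the root and $K[v]$ is uncountable. So $v\subset a_\xi\setminus F_\xi$ for some $\xi\in K[v]$, a contradiction.
\end{proof}

Lower bounds are obtained as follows. Fix $\delta<\omega_1$, and for each uncountable $K\subset\omega_1$ choose a finite set $e(K)$ such that $K[a_\delta\setminus e(K)]$ is uncountable. Suppose that the conditions $p_n=(u_n,\mathcal K_n)$ are descending, $u=\bigcup_nu_n$, and
\[
\forall n\ \forall K\in\mathcal K_n\ \exists m\ge n\quad u\setminus u_m\subset a_\delta\setminus e(K[u_m\setminus u_n]).\tag{$*$}
\]
Then all the sets $K[u\setminus u_n]$ for $K\in\mathcal K_n$ are uncountable. Adding them to $\bigcup_n\mathcal K_n$ gives a lower bound with first coordinate $u$.

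\begin{lemma}\label{alpha}
$Q(\vec a)$ is ${<}\omega_1$-proper.
\end{lemma}

\begin{proof}
I prove the following by induction on $\alpha$. If $\langle N_i:i\le\alpha\rangle$ is a tower, $\delta_i=N_i\cap\omega_1$, $p\in N_0$, and $a_\xi\subset^*b$ for all $\xi<\delta_\alpha$, then some $q\le p$ with $u_q\setminus u_p\subset b$ is generic for all the $N_i$.

Let $\delta=\delta_\alpha$. Build descending conditions $p_n\in N_\alpha$, starting with $p$, and decreasing cofinite subsets $b_n$ of $b\cap a_\delta$, so that $u_{n+1}\setminus u_n\subset b_n$. Treat each pair $(n,K)$ with $K\in\mathcal K_n$ at some step $m\ge n$ by removing $e(K[u_m\setminus u_n])$ from $b_m$. This secures $(*)$.

Two kinds of steps are available. First, by Lemma \ref{block}, $p_{n+1}$ can be put in a given dense set of $N_\alpha$. Second, if $i\le j<\alpha$ and $p_n\in N_i$, then $p_{n+1}$ can be chosen in $N_{j+1}$ and generic for all the models from $N_i$ to $N_j$. For this, apply the induction hypothesis to $b_n\cap a_{\delta_j}$ and use elementarity; this set is cofinite in $a_{\delta_j}$ and so belongs to $N_{j+1}$.

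If $\alpha$ is a limit, use steps of the second kind along a cofinal sequence. If $\alpha=j+1$, use one such step from $0$ to $j$, and then meet all the dense sets of $N_\alpha$ by steps of the first kind. If $\alpha=0$, use only steps of the first kind.
\end{proof}

\begin{lemma}\label{readI}
Given a small model $M$, a condition $c$ in a poset $Q(\vec a)$ of $M$, and a real $x$, one can compute in a Borel way an $M$-generic filter $H(M,c,x)$ containing $c$, with the following property. If $M$ is the collapse of a submodel $N$, then there is a real $r$ such that $\pi''H(M,c,x)$ has a lower bound whenever $x\ge^*r$.
\end{lemma}

\begin{proof}
Let $\delta=\omega_1^M$ and let $E_k$ be the set of the first $k$ elements of $M$. Put
\[
b=\bigcup\{a_\xi\setminus E_{x(n)}:n\in\omega,\ \xi\in\delta\cap E_n\}.
\]
Then $a_\xi\subset^*b$ for all $\xi<\delta$. Let $p_0=c$. Given $p_0,\dots,p_m$, let $j_m\ge m$ be least such that $K[u_m\setminus u_n]\in E_{j_m}$ whenever $n\le m$ and $K\in\mathcal K_n\cap E_m$. Let $k_m=\max\{m,x(j_0),\dots,x(j_m)\}$. By Lemma \ref{block}, there is a first $p_{m+1}\le p_m$ in the $m$-th dense set of $M$ with $u_{m+1}\setminus u_m\subset b\setminus E_{k_m}$. These conditions generate $H(M,c,x)$.

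Suppose $M$ is the collapse of $N$, and let $a_\delta$ and $e$ refer to $\pi(\vec a)$. Choose $r(n)$ so large that $E_{r(n)}$ includes $a_\xi\setminus a_\delta$ for every $\xi\in\delta\cap E_n$, and includes $e(\pi(K))\cap\delta$ for every $K\in E_n$ that is an uncountable subset of $\omega_1$ in $M$. Let $x\ge^*r$. Then $b\setminus a_\delta$ is finite. Given $n$ and $K\in\mathcal K_n$, for all large $m$ the set $E_{k_m}$ includes both $b\setminus a_\delta$ and $e(\pi(K)[u_m\setminus u_n])\cap\delta$. Since $u\setminus u_m\subset b\setminus E_{k_m}$, the conditions $\pi(p_m)$ satisfy $(*)$.
\end{proof}

\section{The forcing with labeled trees}

A \emph{gauge} is a function $w\colon\omega^{<\omega}\times\omega\to\omega$ such that $w(\eta,0)=1$ and $w(\eta,k+1)\ge2(|\eta|+1)w(\eta,k)$. Fix a gauge; a particular one will be chosen in Section 6. In this section and in Section 6, a successor of a node is an immediate successor.

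\begin{definition}
$\U$ is the set of nonempty finitely branching trees $U\subset\omega^{<\omega}$ without terminal nodes such that, for every $k$, almost all $\eta\in U$ have at least $w(\eta,k)$ successors. It is ordered by inclusion.
\end{definition}

Let $T$ be the disjoint union of $\omega$ copies of an Aronszajn tree, with nodes in different copies incomparable.

\begin{definition}
A condition in $Q(T)$ is a tuple $p=(U_p,\rho_p,\delta_p,f_p)$ with the following properties.
\begin{enumerate}
\item $U_p\in\U$, the \emph{root} $\rho_p\in U_p$ is comparable with every node of $U_p$, and $\delta_p<\omega_1$. The \emph{nodes of $p$} are the elements of $U_p$ extending $\rho_p$, including $\rho_p$.
\item $f_p$ assigns to each node of $p$ a finite antichain of $T\rs\delta_p$, its \emph{label}, and $\eta\subset\nu$ implies $f_p(\eta)\subset f_p(\nu)$.
\item For every $k\ge1$, almost all nodes of $p$ are $k$-large. Here $\eta$ is \emph{$k$-large} if it has at least $w(\eta,k)$ successors and, for every $t\in T$, at most $|\eta|-k$ of its successors $\nu$ have an element of $f_p(\nu)\setminus f_p(\eta)$ that is $\le_Tt$.
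\end{enumerate}
Put $q\le p$ if $U_q\subset U_p$, $\rho_q\supset\rho_p$, $\delta_q\ge\delta_p$, and $f_q(\eta)\cap(T\rs\delta_p)=f_p(\eta)$ for all nodes $\eta$ of $q$. For a node $\nu$ of $p$, the restriction of $p$ with root $\nu$ is denoted by $p|\nu$.
\end{definition}

In (3) it suffices to consider those $t$ that occur in the labels of the successors, so largeness is a property of a finite configuration. A $(k+1)$-large node stays $k$-large if at most half of its successors are removed. The generic real $\dot x$ is the union of the roots of the conditions in the generic filter, and the labels of these roots form an antichain of $T$.

\begin{lemma}\label{antichain}
The generic antichain has nodes of arbitrarily large countable height.
\end{lemma}

\begin{proof}
Let $p$ be given and let $\gamma\ge\delta_p$. After restricting $p$, assume that all its nodes are $1$-large. Choose $t$ of height $\gamma$ in a copy that $f_p(\rho_p)$ does not meet. Keep only those nodes of $p$ whose label has no element below $t$. A remaining node $\eta$ loses at most $|\eta|$ successors, which is fewer than half. Add $t$ to all the remaining labels and replace $\delta_p$ by $\gamma+1$. The result is a condition below $p$.
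\end{proof}

Call two subsets of $T$ incomparable if every node of one is incomparable with every node of the other.

\begin{lemma}\label{incomp}
Let $\mathcal A_1,\dots,\mathcal A_l$ be families of finite subsets of $T$, each of which has, for every $\gamma<\omega_1$, a member disjoint from $T\rs\gamma$. Then there are pairwise incomparable sets $v_i\in\mathcal A_i$.
\end{lemma}

\begin{proof}
Families containing the empty set can be disregarded. By \cite{BMR}, every uncountable disjoint family of finite subsets of $T$ has two incomparable members. By $\omega_1\to(\omega_1,\omega)^2$, it has infinitely many pairwise incomparable members. So there are countably infinite pairwise incomparable families $\mathcal B_i\subset\mathcal A_i$ such that all heights occurring in $\mathcal B_{i+1}$ exceed those occurring in $\mathcal B_i$. A node occurring in $\mathcal B_j$ is comparable with nodes of at most one member of $\mathcal B_i$ when $i<j$. Now choose $v_l,v_{l-1},\dots,v_1$ in this order.
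\end{proof}

The next lemma allows a dense set to be met without changing the label of the root.

\begin{lemma}\label{pure}
Let $D\subset Q(T)$ be open dense, let $k\ge1$, and suppose that all nodes of $p$ are $(k+1)$-large. There is $q\le p$, with the same root and the same label at the root, such that all nodes of $q$ are $k$-large and $q|\mu\in D$ for almost all nodes $\mu$ of $q$.
\end{lemma}

\begin{proof}
A \emph{witness} at a node $\nu$ of $p$ is a condition $q\le p$ with root $\nu$ such that all nodes of $q$ are $k$-large and $q|\mu\in D$ for almost all $\mu$. Its \emph{surplus} is $f_q(\nu)\setminus f_p(\nu)$. Call $\nu$ \emph{good} if for every $\gamma<\omega_1$ it has a witness with surplus disjoint from $T\rs\gamma$. In particular, a node that has a witness with empty surplus is good.

If at least half of the successors of $\nu$ are good, then $\nu$ has a witness with empty surplus. To see this, use Lemma \ref{incomp} to choose witnesses $q_i$ at the good successors with pairwise incomparable surpluses. Join them above the root $\nu$, give this root the label $f_p(\nu)$, and take the largest $\delta_{q_i}$ as the third coordinate. Each $t\in T$ lies at or above a node of at most one of the surpluses. So the count in the definition of largeness grows by at most one at $\nu$, and $\nu$ is $k$-large. The other requirements are inherited from the $q_i$, as $D$ is open.

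Suppose now that $\rho_p$ has no witness with empty surplus. Starting at $\rho_p$, keep at each step only the successors that are not good. By the preceding paragraph, every node reached keeps more than half of its successors. Let $U'$ be the resulting tree. Choose $\gamma\ge\delta_p$ so large that no node of $p$ that fails to be good has a witness with surplus disjoint from $T\rs\gamma$. Then $p'=(U',\rho_p,\gamma,f_p\rs U')$ is a condition below $p$.

Take $r\le p'$ in $D$, and a node $\nu\ne\rho_p$ of $r$ such that all nodes of $r|\nu$ are $k$-large. Then $r|\nu$ is a witness at $\nu$, and its surplus is disjoint from $T\rs\gamma$ because $r\le p'$. But $\nu$ is not good, which contradicts the choice of $\gamma$.
\end{proof}

\begin{lemma}\label{readII}
Given a small model $M$ and a condition $c$ in a poset $Q(T)$ of $M$, one can compute in a Borel way a tree $S(M,c)\in\U$ and, for each branch $x$ of it, an $M$-generic filter $H(M,c,x)$ containing $c$ whose generic real is $x$. If $M$ is the collapse of a submodel and $U\in\U$ is a subtree of $S(M,c)$, then some condition forces that $\dot x\in[U]$ and that $\pi''H(M,c,\dot x)$ is included in the generic filter. The same holds for $\U$ in place of $Q(T)$.
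\end{lemma}

\begin{proof}
Let $D_n$, $n\in\omega$, list the open dense sets of $M$, and let $p_0=c$. Given $p_n$, take the least $l_n$ above $|\rho_c|$ and the earlier $l_i$ such that all nodes of $p_n$ of length at least $l_n$ are $(n+2)$-large. In $M$, apply Lemma \ref{pure} with $D_n$ and $k=n+1$ to each $p_n|\nu$ with $|\nu|=l_n$. Substitute the first solutions for these restrictions, and take the largest of their third coordinates. This gives $p_{n+1}\le p_n$ in $M$, with the same nodes and labels as $p_n$ up to length $l_n$.

The nodes and labels stabilize. In the limit, every node of length in $[l_n,l_{n+1})$ is $(n+1)$-large. So $S(M,c)=\bigcap_nU_{p_n}$ belongs to $\U$. For a branch $x$, the conditions $p_n|(x\rs m)$ generate a filter $H(M,c,x)$ meeting every $D_n$.

If $M$ is the collapse of a submodel, the limit of the conditions $\pi(p_n)$, with third coordinate $\sup_n\delta_{p_n}$, is a condition below all of them. Its restriction to a subtree $U\in\U$ is again a condition, since removing successors cannot increase the count in the definition of largeness. This restriction is as required. For $\U$, erase the labels in this proof and in the proof of Lemma \ref{pure}.
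\end{proof}

In particular, $Q(T)$ and $\U$ are proper. They are also $\omega^\omega$-bounding, since a finite subset of each $\pi(D_n)$ is predense below the limit condition. By Lemma \ref{antichain}, $Q(T)$ adds an uncountable antichain to the Aronszajn tree from which $T$ was formed.

\section{The iteration}

Let $\C$ be the poset adding a Cohen subset of $\omega_1$ by countable conditions. It forces $\diamondsuit$. Lemmas \ref{readI} and \ref{readII} remain true if the poset in them is followed by $\C$. Indeed, continue the filter $H$ by the $M[H]$-generic filter on $\C$ obtained by first choices below the given condition. The union of that filter is a countable function, and so it is a lower bound.

All iterations have countable support and are given together with names for the parameters $\vec a$ or $T$ of their iterands. I use the standard facts on proper iterations from \cite{A,S}. In particular, the remainder of an iteration is an iteration of the same kind in the intermediate extension. Also, at a limit stage a condition belongs to the generic filter as soon as all its proper initial segments do.

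\begin{lemma}\label{guide}
Let $\langle P_\xi,\dot Q_\xi:\xi<\alpha\rangle$ be an iteration in a small model $M$, and let $p\in P_\alpha$. There are Borel functions $c_\xi$, $\xi<\alpha$, with the following property. Build filters $G_\xi\subset P_\xi$ by letting $G_{\xi+1}=G_\xi*H_\xi$, where $H_\xi$ is any $M[G_\xi]$-generic filter containing the condition $c_\xi(G_\xi)\in\dot Q_\xi/G_\xi$, and $G_\zeta=\{s\in P_\zeta:\forall\xi<\zeta\ s\rs\xi\in G_\xi\}$ at limits. Then every $G_\xi$ is $M$-generic and $p\in G_\alpha$.
\end{lemma}

\begin{proof}
By induction on $\zeta\le\alpha$, I define instructions of this kind that lead from any $M$-generic $G_\xi$, $\xi<\zeta$, to an $M$-generic $G_\zeta$ containing a prescribed $s\in P_\zeta$ with $s\rs\xi\in G_\xi$. If $\zeta=\eta+1$, follow the instructions for $s\rs\eta$ and then demand $s(\eta)/G_\eta$.

If $\zeta$ is a limit, fix an increasing cofinal sequence $\xi=\xi_0<\xi_1<\cdots$ and put $s_0=s$. Given $G_{\xi_n}$ containing $s_n\rs\xi_n$, let $s_{n+1}\le s_n$ be the first condition in the $n$-th dense subset of $P_\zeta$ in $M$ such that $s_{n+1}\rs\xi_n\in G_{\xi_n}$. It exists by genericity. Follow the instructions from $\xi_n$ to $\xi_{n+1}$ for $s_{n+1}\rs\xi_{n+1}$. The conditions $s_n$ generate an $M$-generic filter whose restrictions are the filters already built, so it equals $G_\zeta$.
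\end{proof}

The point of the next criterion is the order of the quantifiers: the real $y$ is chosen before the submodel $N$.

\begin{lemma}\label{criterion}
Let $\lambda$ be inaccessible and let $P_\lambda$ be an iteration of proper posets of the form $Q*\dot\C$ and of size less than $\lambda$. Suppose that for every successor $\gamma<\lambda$, the remainder $P$ of the iteration has the following property in the $P_\gamma$-extension.
\begin{itemize}
\item[$(\dagger)$] Let $M$ be a small model, $\delta=\omega_1^M$, and let $\bar P,p,\dot f\in M$ be an iteration, a condition in it, and a name for an element of $2^{\omega_1}$. For every Borel $F\colon2^\delta\to\omega^\omega$ there is a real $y$ such that, whenever $M$ is the collapse of a submodel $N$ with $\pi(\bar P)=P$, some $N$-generic condition below $\pi(p)$ forces $F(\pi(\dot f)\rs\delta)\mathrel Ry$.
\end{itemize}
Then $P_\lambda$ forces $\diamondsuit(R)$.
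\end{lemma}

\begin{proof}
By the $\lambda$-chain condition, the codes of a given Borel $F\colon2^{<\omega_1}\to\omega^\omega$ appear at some successor stage $\gamma$. Work in that model. It satisfies $\diamondsuit$, so there are pairs $(M_\delta,z_\delta)$, $\delta<\omega_1$, such that every $z\in H_\chi$ belongs to a submodel $N$ for which $(N,z)$ collapses to $(M_\delta,z_\delta)$ with $\delta=N\cap\omega_1$. When $z_\delta$ begins with a triple $\bar P,p,\dot f$ as in $(\dagger)$, let $g(\delta)$ be the real provided for $F\rs2^\delta$.

Given a condition in $P$, a name for an element of $2^{\omega_1}$ and a name for a club, let $z$ list $P$ and these three objects, and take $N$ as above. The condition from $(\dagger)$ forces that $\delta=N\cap\omega_1$ is in the club and that $g$ guesses correctly at $\delta$.
\end{proof}

\section{The iteration adding no reals}

In this section every iterand is $Q(\vec a)*\dot\C$ or just $\C$; for the latter, the filter $H(M,c,x)$ does not depend on $x$. Suppose $\bar P$ is such an iteration of length $\alpha$ in a small model $M$, and $p\in\bar P$. For $x\in(\omega^\omega)^\alpha$, apply Lemma \ref{guide} with $H_\xi=H(M[G_\xi],c_\xi(G_\xi),x_\xi)$. This gives an $M$-generic filter $G(x)$ containing $p$, Borel in $x$. Its part $G_\xi$ depends only on $x\rs\xi$.

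Consider the game with $\alpha$ rounds in which Adam plays a real $r_\xi$ and Eve answers with a real $x_\xi\ge^*r_\xi$. In the game $\Gamma(B)$, Eve wins if $x\in B$.

\begin{lemma}\label{adam}
If $M$ is the collapse of a submodel $N$, then Adam has a strategy such that $\pi''G(x)$ has a lower bound for every outcome $x$. Consequently, these iterations add no reals.
\end{lemma}

\begin{proof}
The argument adapts Shelah's proof that suitable iterations add no reals \cite[Chapter V]{S}. Let $\pi(\bar P)=P_\lambda$ and assume by induction that no $P_\gamma$, $\gamma<\lambda$, adds reals. Write $\gamma_\xi=\pi(\xi)$ for $\xi\le\alpha$.

By Lemma \ref{alpha}, the extension property for iterations of ${<}\omega_1$-proper posets \cite[Section 5]{A} applies. It says the following. Suppose the iteration and $\gamma<\gamma'$ belong to the first model of a tower, as does the length of the tower. Suppose $q\in P_\gamma$ is generic for the tower and forces that $\dot s$ is an element of $P_{\gamma'}$ in the first model, with $\dot s\rs\gamma$ in the generic filter. Then there is $q'\in P_{\gamma'}$ with $q'\rs\gamma=q$ which is generic for the tower and forces $\dot s$ into the generic filter.

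During the play, Adam builds a tower $\langle N_\xi:\xi\le\alpha+1\rangle$ of submodels of a larger structure. He puts $N$ and the map $G$ in $N_0$, and $x\rs\xi$ in $N_{\xi+1}$. His move $r_\xi$ eventually dominates all reals of $N_{\xi+1}$. Fix a complete play, and note that $\pi''G_\xi\in N_{\xi+1}$.

Call $q\in P_{\gamma_\xi}$ \emph{$\xi$-suitable} if it is a lower bound of $\pi''G_\xi$ and is generic for every $N_\eta$ with $\xi<\eta\le\alpha+1$. I claim that if $\xi<\zeta\le\alpha$, every $\xi$-suitable condition $q$ is an initial segment of a $\zeta$-suitable one. The proof is by induction on $\zeta$.

It is enough to find a lower bound of $\pi''G_\zeta$ with initial segment $q$. For then $q$ forces that $\pi''G_\zeta$ has a lower bound whose restriction to $\gamma_\xi$ is in the generic filter. As $q$ is $N_{\zeta+1}$-generic, it forces that there is such a bound in $N_{\zeta+1}$. The extension property then gives a $\zeta$-suitable condition.

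If $\zeta=\eta+1$, the induction hypothesis reduces the problem to $\xi=\eta$. Let $K\subset P_{\gamma_\eta}$ be generic with $q\in K$. Then $N[K]$ collapses to $M[G_\eta]$. By elementarity, $N_{\eta+1}[K]$ contains a real $r$ as in Lemma \ref{readI} for $N[K]$ and $c_\eta(G_\eta)$. No reals have been added and $q$ is $N_{\eta+1}$-generic, so $r\in N_{\eta+1}$. Hence $x_\eta\ge^*r$, and the preimage of $H_\eta$ in $N[K]$ has a lower bound. Append a name for this bound to $q$.

If $\zeta$ is a limit, take an increasing cofinal sequence $\xi=\xi_0<\xi_1<\cdots$. By induction there are $\xi_n$-suitable conditions $q_n$, with $q_0=q$ and each an initial segment of the next. Their union is a lower bound of $\pi''G_\zeta$, because every member of this set has its support in $N\cap\gamma_\zeta\subset\sup_n\gamma_{\xi_n}$.

The claim with $\xi=0$ and $\zeta=\alpha$ gives the required bound. It lies below $\pi(p)$ and decides every name for a real in $N$, so $P_\lambda$ adds no reals.
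\end{proof}

The failure of $\diamondsuit(\bb)$ is used through an argument in the manner of Devlin and Shelah \cite{DS}.

\begin{lemma}\label{eve}
Suppose that $\diamondsuit(R)$ holds and $\diamondsuit(\bb)$ fails. For every $\alpha$ with $0<\alpha<\omega_1$ and every Borel $\Phi\colon(\omega^\omega)^\alpha\to\omega^\omega$ there is $y$ such that Adam has no winning strategy in $\Gamma(\{x:\Phi(x)\mathrel Ry\})$.
\end{lemma}

\begin{proof}
Suppose he has a winning strategy $\sigma_y$ for every $y$, regarded as a total function of Eve's earlier moves. Let $F_0$ witness the failure of $\diamondsuit(\bb)$. Through a bijection between $\alpha\times\omega_1$ and $\omega_1$, view each $f\in2^{\omega_1}$ as a sequence $\langle f_\xi:\xi<\alpha\rangle$ of elements of $2^{\omega_1}$. For $\delta$ in a fixed club, $f\rs\delta$ codes $\langle f_\xi\rs\delta:\xi<\alpha\rangle$. For these $\delta$ define
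\[
F(f\rs\delta)=\Phi(\langle F_0(f_\xi\rs\delta):\xi<\alpha\rangle).
\]
Let $g\colon\omega_1\to\omega^\omega$ be arbitrary. By the choice of $F_0$, there are $f_\xi$ and clubs $C_\xi$, chosen by recursion on $\xi$, such that
\[
F_0(f_\xi\rs\delta)\ge^*\sigma_{g(\delta)}(\langle F_0(f_\eta\rs\delta):\eta<\xi\rangle)\quad\text{for all }\delta\in C_\xi.
\]
For $\delta$ in all these clubs, the reals $F_0(f_\xi\rs\delta)$ form a legal play against $\sigma_{g(\delta)}$. So $F(f\rs\delta)\mathrel Rg(\delta)$ fails on a club. This contradicts $\diamondsuit(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forcing}(1)]
Iterate up to an inaccessible $\lambda$, starting with $\C$. By Lemma \ref{adam} no reals are added, so CH holds from the first step on and all witnesses for tame invariants are preserved. Arrange that every P-ideal on $\omega_1$ of the final model is considered at some stage. If no uncountable set has finite intersection with all its members at that stage, force with $Q(\vec a)*\dot\C$ for a generating sequence $\vec a$. Otherwise force with $\C$. Both alternatives of the dichotomy persist, so the final model satisfies the dichotomy and hence SH.

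Suppose $\diamondsuit(R)$ holds in the ground model. To verify $(\dagger)$ in an intermediate extension, let $\Phi(x)=F(\dot f/G(x))$. This function is coded in the ground model. By Lemma \ref{eve} and Fact \ref{LC}, for some $y$ Eve has a winning strategy in $\Gamma(\{x:\Phi(x)\mathrel Ry\})$ there. It remains winning, as no reals are added. Given $N$, play it against the strategy of Lemma \ref{adam}. For the outcome $x$, a lower bound of $\pi''G(x)$ is the condition required in $(\dagger)$. Lemma \ref{criterion} completes the proof.
\end{proof}

\section{The bounding iteration}

For a fixed gauge, call an iteration \emph{admissible} if every iterand is $\U$ or of the form $Q(T)*\dot\C$. Let $\U_\alpha$ be the iteration of $\U$ of length $\alpha$.

\begin{definition}
A \emph{system} of length $\alpha<\omega_1$ is a Borel map $S\colon(\omega^\omega)^{<\alpha}\to\U$. Its body $[S]$ is the set of all $x\in(\omega^\omega)^\alpha$ such that $x_\xi$ is a branch of $S(x\rs\xi)$ for every $\xi<\alpha$.
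\end{definition}

Let $\bar P$ be an admissible iteration in a small model $M$, and let $p\in\bar P$. Lemmas \ref{readII} and \ref{guide} give a system $S$, with $S(x\rs\xi)=S(M[G_\xi],c_\xi(G_\xi))$ along its body, and a Borel map assigning to each $x\in[S]$ an $M$-generic filter $G(x)$. This filter contains $p$ and its sequence of generic reals is $x$. Both $S$ and $G$ depend only on $M$, $\bar P$ and $p$.

\begin{lemma}\label{master}
Suppose that $M$ is the collapse of a submodel $N$ and that $S'$ is a system with $[S']\subset[S]$. Let $\dot x$ name the sequence of generic reals of $\pi(\bar P)$ at the coordinates in $N$. Then some $N$-generic $q\le\pi(p)$ forces that $\dot x\in[S']$ and that $\pi''G(\dot x)$ is included in the generic filter.
\end{lemma}

\begin{proof}
Every partial sequence obeying $S'$ extends to an element of $[S']$. So $S'(z)\subset S(z)$ for every such sequence $z$. By $\Pi^1_1$ absoluteness, this is true in all generic extensions.

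Define $q$ by recursion, with support in $N$. Suppose $q\rs\pi(\xi)$ forces that $\dot x\rs\xi$ obeys $S'$ and that $\pi''G_\xi$ is included in the generic filter $\dot K$. Then it forces that $N[\dot K]$ collapses to $M[G_\xi]$. Let $q(\pi(\xi))$ name the condition that Lemma \ref{readII} provides for the subtree $S'(\dot x\rs\xi)$. This carries the assumption to $\xi+1$. It persists at limits because conditions in $N$ have their supports in $N$. Finally, $q$ is $N$-generic since $G(\dot x)$ is $M$-generic.
\end{proof}

In the next two lemmas, LC is needed only if the set $B$ or the relation $\theta$ is not Borel.

\begin{lemma}\label{system}
Let $\alpha$ be countable and let $B\subset(\omega^\omega)^\alpha$ be projective. If some $s\in\U_\alpha$ forces the generic sequence into $B$, then $B$ includes the body of a system.
\end{lemma}

\begin{proof}
Take a tree projecting to $B$ both in $V$ and in the $\U_\alpha$-extension. Let $M$ be the collapse of a submodel containing $s$ and this tree, and let $S$ be the system associated with $M$ and the collapses of $\U_\alpha$ and $s$. For $x\in[S]$, the model $M[G(x)]$ has a branch over $x$ through the collapsed tree. Applying $\pi$ to its entries shows that $x\in B$.
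\end{proof}

\begin{definition}
A set $A$ of reals is \emph{$\theta$-stable} if for every system $S$ and every Borel $\Phi\colon[S]\to\omega^\omega$ there are $y\in A$ and a system $S'$ such that $[S']\subset[S]$ and $\theta(\Phi(x),y)$ holds for all $x\in[S']$.
\end{definition}

\begin{lemma}\label{stable}
Let $\theta$ be projective.
\begin{enumerate}
\item A $\theta$-stable set is $\theta$-dominating after every admissible iteration.
\item A set that is $\theta$-dominating after forcing with $\U_\alpha$, for every countable $\alpha$, is $\theta$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let a condition and a name for a real be given. Take a submodel containing them, with collapse $M$, and let $p,\dot z\in M$ be their collapses. Apply stability to the associated system and to $\Phi(x)=\dot z/G(x)$, obtaining $y$ and $S'$. Their defining property is absolute, so the condition from Lemma \ref{master} forces $\theta(\pi(\dot z),y)$.

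For (2), a system $S$ defines a condition in $\U_\alpha$ whose $\xi$-th coordinate names $S(\dot x\rs\xi)$. It forces $\dot x\in[S]$. Extend it to force $\theta(\Phi(\dot x),y)$ for a specific $y$ in the given set, and apply Lemma \ref{system}.
\end{proof}

It remains to choose the gauge so that the small dominating sets of the ground model are stable. This is the only use of the hypothesis $\dd=\aleph_1$.

\begin{lemma}\label{gauge}
If $\dd=\aleph_1<\cofM$, there is a gauge $w$ with the following property. Suppose that $\aleph_1$ functions $s$ are given, with $s(\eta,k)\subset\omega$ of size at most $(|\eta|+1)w(\eta,k)$. Then there is a function $e$ with $e(\eta,k)<w(\eta,k+1)$ such that, for each of the given $s$, $e(\eta,k)\notin s(\eta,k)$ for almost all pairs $(\eta,k)$.
\end{lemma}

\begin{proof}
By \cite{BJ}, $\cofM=\max(\dd,\nonM)$, and for any family of fewer than $\nonM$ reals there is a real eventually different from all of them. So this holds for families of size $\aleph_1$.

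A \emph{slalom} is a sequence of sets $s(n)\subset\omega$ with $|s(n)|\le n$, and a real $e$ \emph{evades} it if $e(n)\notin s(n)$ for almost all $n$. Any $\aleph_1$ slaloms are evaded by a single real. To see this, split $\omega$ into sets $J_n$ of size $n+1$ and identify the $n$-th copy of $\omega$ with $\omega^{J_n}$. For each slalom $s$, choose a real $y_s$ that agrees somewhere in $J_n$ with each member of $s(n)$. If $z$ is eventually different from all the $y_s$, then $e(n)=z\rs J_n$ is as required.

There is a positive $\varphi\in\omega^\omega$ such that any $\aleph_1$ slaloms are evaded by a real lying everywhere below $\varphi$. Otherwise, choose a counterexample for each member of a dominating family of positive functions of size $\aleph_1$, and evade the union of the counterexamples. A finite change puts the evading real below a member of the family, a contradiction.

Fix an injection $\iota\colon\omega^{<\omega}\times\omega\times\omega\to\omega$ with $\iota(\eta,k,j)\ge j$. Put $w(\eta,0)=1$,
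\[
n(\eta,k)=\iota\bigl(\eta,k,(|\eta|+1)w(\eta,k)\bigr),\qquad w(\eta,k+1)=\max\{\varphi(n(\eta,k)),2n(\eta,k)\}.
\]
Reindexing by the injection $n$ turns each given function $s$ into a slalom, and the choice of $\varphi$ gives $e$.
\end{proof}

\begin{lemma}[ZFC+LC]\label{game}
For a gauge as in Lemma \ref{gauge} and a projective $\theta$, every $\theta$-dominating set $A$ of size at most $\aleph_1$ is $\theta$-stable.
\end{lemma}

\begin{proof}
Let $S$, of length $\alpha$, and $\Phi$ be given. For $y\in A$ consider the following game with $\alpha$ rounds. At the start of round $\xi$, the sequence $x\rs\xi$ is known; let $U=S(x\rs\xi)$. Eve announces a finite-to-one function $k\colon U\to\omega$. Then she walks through $U$ from the empty node. At a node $\eta$, Adam forbids fewer than $w(\eta,k(\eta))$ successors, and Eve must move to one that is not forbidden, or lose. Her walk is the branch $x_\xi$. She wins a completed play if $\theta(\Phi(x),y)$. By Fact \ref{LC}, these games are determined.

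Suppose first that Eve has a universally Baire winning strategy $\tau$ for some $y$. In a position at the start of a round, consistent with $\tau$, let $k$ be her announcement. Build a tree $U'\subset U$, attaching a position to each node. The successors of $\eta$ in $U'$ are the answers of $\tau$ to Adam's legal moves at the position attached to $\eta$. To each answer attach the position given by the least move producing it, in a fixed order. There are at least $w(\eta,k(\eta))$ answers, since otherwise Adam could forbid them all. So $U'\in\U$, and every branch of $U'$ determines a round played according to $\tau$.

The same construction works in every generic extension. Using it at each coordinate defines a condition in $\U_\alpha$ forcing that the generic sequence is the outcome of a play according to $\tau$. Since $\tau$ remains winning, this condition forces $\dot x\in[S]$ and $\theta(\Phi(\dot x),y)$. Lemma \ref{system} gives the required system.

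Suppose instead that Adam has a winning strategy $\sigma_y$ for every $y\in A$. I build plays against all of them with a common outcome $x$. Assume these plays have reached round $\xi$, and let $U=S(x\rs\xi)$. Let $k(\eta)$ be the largest $k$ such that $\eta$ has at least $w(\eta,k+1)$ successors in $U$, and let $k(\eta)=0$ at the finitely many nodes where there is none. Let $k^n$ agree with this function on nodes of length at least $n$ and vanish elsewhere. Each $k^n$ is a legal announcement.

Let $X^n_y(\eta)$ be the set that $\sigma_y$ forbids at $\eta$ after Eve announces $k^n$ and walks to $\eta$; it is empty if that walk is illegal. The set
\[
X_y(\eta)=\bigcup_{n\le|\eta|}X^n_y(\eta)
\]
has size at most $(|\eta|+1)w(\eta,k(\eta))$. Number the successors of each node in increasing order and apply Lemma \ref{gauge} at the pairs $(\eta,k(\eta))$. This selects one successor of each node so that, for every $y\in A$, the selection is outside $X_y(\eta)$ for almost all $\eta$. Let $x_\xi$ be the branch following the selection.

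For each $y$, choose $n$ so that $x_\xi\rs(m+1)\notin X_y(x_\xi\rs m)$ for all $m\ge n$. Announcing $k^n$ and walking along $x_\xi$ is then legal against $\sigma_y$, since nothing can be forbidden at nodes shorter than $n$. This completes round $\xi$ in all the plays. In the end $\theta(\Phi(x),y)$ fails for every $y\in A$, although $A$ is $\theta$-dominating. So this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forcing}(2)]
Take the gauge from Lemma \ref{gauge}. Iterate posets $Q(T)*\dot\C$ up to an inaccessible $\lambda$, so that every Aronszajn tree of the final model is treated at some stage. Then SH holds there. By Lemmas \ref{game} and \ref{stable}(1), every admissible iteration preserves all $\theta$-dominating sets of the ground model of size at most $\aleph_1$. The formula $\phi(A)$ in the definition of a tame invariant is absolute, so the tame invariants equal to $\aleph_1$ remain so.

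Let $A$ be an $R$-dominating set of size $\aleph_1$ in the ground model, and let $\gamma<\lambda$. The iteration $P_\gamma$ followed by $\U_\alpha$ is admissible, so $A$ is $R$-dominating after it. By Lemma \ref{stable}(2), $A$ is $R$-stable in the $P_\gamma$-extension. To verify $(\dagger)$ there, take the system $S$ and the map $G$ associated with $M$, $\bar P$ and $p$. Stability for $\Phi(x)=F(\dot f/G(x))$ gives $y$ and $S'$, independently of $N$. For any $N$, the condition from Lemma \ref{master} forces $F(\pi(\dot f)\rs\delta)=\Phi(\dot x)\mathrel Ry$. By Lemma \ref{criterion}, $\diamondsuit(R)$ holds in the final model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
Assume GCH, take any gauge, and perform the same iteration with length $\omega_2$. The posets $Q(T)$ and $\C$ have size $\aleph_1$ at every stage, so the iteration has the $\aleph_2$-chain condition. The bookkeeping and the proof of Lemma \ref{criterion} go through with $\omega_2$ in place of $\lambda$. In each intermediate extension, the iterations $\U_\alpha$ are $\omega^\omega$-bounding by Shelah's preservation theorem \cite{S}. So the set of all reals is $\le^*$-stable there, by the Borel case of Lemma \ref{stable}(2). Now $(\dagger)$ follows as in the preceding proof.
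\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{tree} shows that (2) implies (1). Assume (1), and argue in ZFC+LC with $\dd=\xx=\aleph_1$ and $\diamondsuit(R)$. If $\diamondsuit(\bb)$ fails, apply Theorem \ref{forcing}(1). If $\cofM>\aleph_1$, apply Theorem \ref{forcing}(2). Either extension satisfies LC, $\dd=\xx=\aleph_1$ and $\diamondsuit(R)$, and has no Suslin tree. This contradicts (1). Hence $\cofM=\aleph_1$ and $\diamondsuit(\bb)$ both hold.
\end{proof}

\end{document}
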